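\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uu}{\mathrm{u}}

\title{Bounded-Degree Cut is Fixed-Parameter Tractable:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounded-degree cut problem asks whether a multigraph $G$ has a minimal $(A,B)$-cut of size at most $k$ whose two sides obey prescribed upper bounds on their induced degrees. Xiao and Nagamochi stated that it can be solved in $2^{18k}|G|^{O(1)}$ time. We give a short proof of this theorem, with a deterministic algorithm that runs in $2^{13k}|G|^{O(1)}$ time. The algorithm is a single recurrence over vertex sets with small boundary, and the only result on cuts that it uses is the $4^k$ bound for important cuts. The proof also closes a gap: the original algorithm does not enforce minimality, and it accepts an infeasible instance on four vertices.
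\end{abstract}

\noindent\textbf{Keywords:} FPT; minimal cuts; important cuts; degree constraints

\section{Introduction}\label{sec:intro}

A smallest cut between two vertex sets can be found by one flow computation. The task usually becomes NP-hard once the two sides must meet further conditions. Well-known examples prescribe the sizes of the sides~\cite{CLPPS19}, require them to be connected~\cite{BDFGK24}, or limit the degrees of their vertices~\cite{GS21}. This paper concerns the following problem of Xiao and Nagamochi~\cite{XN}.

\medskip
\noindent\rule{\linewidth}{0.2mm}
\textsc{bounded-degree cut} (parameter: $k$)\\
\textbf{Instance:} A multigraph $G=(V,E)$, disjoint nonempty sets $A,B\subseteq V$, degree bounds $\uu_A,\uu_B\colon V\to\{0,1,\ldots,|E|\}$, and an integer $k\ge 0$.\\
\textbf{Question:} Is there a minimal $(A,B)$-cut $(V_A,V_B)$ of size at most $k$ in which every $v\in V_A$ has degree at most $\uu_A(v)$ in $G[V_A]$ and every $v\in V_B$ has degree at most $\uu_B(v)$ in $G[V_B]$?\\
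\rule{\linewidth}{0.2mm}
\medskip

We call such a cut a \emph{solution}. The main theorem of~\cite{XN} is the bound $2^{18k}|G|^{O(1)}$ for this problem. We prove it with a smaller constant.

\begin{theorem}\label{th:main}
\textsc{bounded-degree cut} can be solved deterministically in $2^{13k}|G|^{O(1)}$ time.
\end{theorem}

\subsection{Related work}

Xiao and Nagamochi use two families of candidate sets to guess the sides of the vertices whose degree is too large, and then the sides of their neighbors. They add the guessed vertices to $A$ and $B$ and compute a minimum cut. Their algorithm accepts every feasible instance. However, a cut that is minimal for the enlarged sets need not be minimal for $(A,B)$.

For example, take the path $a,x,y,b$ with $A=\{a\}$, $B=\{b\}$, $k=3$, $\uu_A(x)=\uu_B(y)=0$, and all other bounds equal to $3$. The only cut that obeys the degree bounds is $(\{a,y\},\{x,b\})$. It is not minimal, so the instance is infeasible. Adding $y$ to $A$ and $x$ to $B$ gives a feasible instance, which their algorithm generates and accepts. This contradicts part~(i) of the first lemma in Section~4 of the arXiv version of~\cite{XN}. We know of no earlier complete proof of the stated theorem.

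Minimality is a substantial part of the problem. \textsc{Two-Sets Cut-Uncut}~\cite{BDFGK24} asks to split a connected graph, by cutting at most $k$ edges, into two connected sides that contain given disjoint sets $S$ and $T$. It is the special case in which $A$ is one vertex of $S$, $B$ is one vertex of $T$, $\uu_B=0$ on $S$, $\uu_A=0$ on $T$, and all other bounds are $|E|$. The best earlier bound that we know for it is $2^{O(k^2\log k)}|G|^{O(1)}$~\cite{CCHPP16,Kenig}.

The closest work in technique is on unbreakable decompositions, which were introduced in~\cite{CLPPS19}. Kumabe~\cite{Kumabe} and Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} recently constructed edge-unbreakable decompositions of adhesion $2k$ in single-exponential time and applied them to minimum bisection. They also use important cuts to list the small sides of a bag. We follow this outline, but we need only a weak form of the decomposition, which one exchange argument provides.

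\subsection{Our methods}

We recursively partition $V$ into single vertices and sets with at most $2k$ outgoing edges. Each partition is chosen so that there are only $2^{O(k)}$ ways in which a solution can divide the ends of the edges that leave the parts. We try all of them. Degree bounds are checked when the recursion reaches a single vertex. Size and minimality are checked together, by testing whether a product over the cut edges is nonzero in an algebra of dimension $2^k$. Hence it suffices to store the linear span of the partial products.

The ingredients have the following origins. Listing subsets inside important cuts is the idea behind the candidate sets of~\cite{XN}, although we use no lemma of that paper. Improving a partition by reducing the number of edges between its parts is familiar from tree cut sparsifiers~\cite{RS14}. Storing spans of exterior products is the method of representative families~\cite{Lovasz,FLPS16}. Goyal et al.~\cite{GMPPS18} applied that method to the cographic matroid to keep a graph connected under edge deletions. Lemma~\ref{lem:product} is an explicit case of deterministic matroid truncation~\cite{LMPS18}, which we prove with Moore's determinant~\cite{Moore}.

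Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:product} gives the product test, and Section~\ref{sec:candidate} constructs the partitions. Section~\ref{sec:combine} states the recurrence and proves Theorem~\ref{th:main}. Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

Let $n=|V|$ and $m=|E|$. As in~\cite{XN}, loops do not count towards degrees, so we discard them. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges between $X$ and $Y$. Let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. We write $\partial X$ for the set of all ends of edges in $\delta(X)$, both inside and outside $X$. The vertices of $A\cup B$ are \emph{terminals}. A \emph{coloring} of a vertex set is a map from it to the two symbols $A$ and $B$. We identify a cut $(V_A,V_B)$ with the corresponding coloring of $V$.

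\begin{definition}[minimal cuts, as in \cite{XN}]
An \emph{$(A,B)$-cut} is a partition $(V_A,V_B)$ of $V$ with $A\subseteq V_A$ and $B\subseteq V_B$. Its \emph{size} is $d(V_A)$. It is \emph{minimal} if no set $X$ with $A\subseteq X\subsetneq V_A$ or $B\subseteq X\subsetneq V_B$ satisfies $\delta(X)\subseteq\delta(V_A)$.
\end{definition}

A set $X$ satisfies $\delta(X)\subseteq\delta(V_A)$ exactly when it is a union of components of $G-\delta(V_A)$. Therefore
\begin{equation}\label{eq:minimal}
(V_A,V_B)\text{ is minimal}\iff\text{every component of }G-\delta(V_A)\text{ contains a terminal.}
\end{equation}
In particular, we may assume that every component of $G$ contains a terminal, since otherwise there is no solution. We may also assume that $m\ge1$ and $k\le m$.

We use the standard theorem on important cuts in the following form. The listed sets are the $S$-sides of the important $(S,T)$-cuts of size at most $k$.

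\begin{lemma}[{\cite{Marx06,CLL09}; see \cite[Section 8.2]{book}}]\label{lem:important}
Let $S$ and $T$ be disjoint nonempty vertex sets of a multigraph $H$. Call $X$ \emph{separating} if $S\subseteq X\subseteq V(H)\setminus T$ and at most $k$ edges of $H$ leave $X$. In $4^k|H|^{O(1)}$ time one can list at most $4^k$ separating sets with the following property: if $X$ is separating and every component of $H[X]$ meets $S$, then $X$ is contained in a listed set.
\end{lemma}

\section{Testing Size and Minimality}\label{sec:product}

Let $\F$ be the field with $2^m$ elements, which can be constructed deterministically in polynomial time~\cite{Shoup}. Let
\[
\Lambda=\F[y_1,\ldots,y_k]/(y_1^2,\ldots,y_k^2).
\]
This is a commutative algebra over $\F$, and the $2^k$ square-free monomials form a basis of it.

\begin{lemma}\label{lem:product}
In polynomial time one can find elements $w_e\in\Lambda$, $e\in E$, such that for every $Z\subseteq E$ the product $w(Z)=\prod_{e\in Z}w_e$ is nonzero if and only if $|Z|\le k$ and every component of $G-Z$ contains a terminal.
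\end{lemma}

\begin{proof}
Regard edge sets as vectors in $\F_2^E$. The sets $\delta(Q)$, where $Q$ contains no terminal, form a subspace $K$, spanned by those with $|Q|=1$. Choose an $\F_2$-linear map $\F_2^E\to\F$ with kernel $K$, and let $a_e$ be the image of $\{e\}$. The elements $a_e$, $e\in Z$, are dependent over $\F_2$ exactly when $Z$ contains a nonempty member of $K$. Every nonempty terminal-free set $Q$ has $\delta(Q)\ne\emptyset$, by our assumption on $G$. So they are dependent exactly when some component of $G-Z$ has no terminal.

Put $w_e=\sum_{i=1}^k a_e^{2^{i-1}}y_i$ and $j=|Z|$. In characteristic two permanents equal determinants, so the coefficients of $w(Z)$ are the $j\times j$ minors of the $k\times j$ matrix $M=(a_e^{2^{i-1}})_{i\le k,\,e\in Z}$. Thus $w(Z)=0$ if $j>k$. Since squaring is additive, an $\F_2$-dependence among the $a_e$ is also a dependence among the columns of $M$, and again $w(Z)=0$.

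Suppose finally that $j\le k$ and the $a_e$, $e\in Z$, are independent. If the first $j$ rows of $M$ were dependent, a nonzero polynomial $\sum_{i=1}^j c_it^{2^{i-1}}$ would vanish at all these $a_e$. Being additive, it would vanish at their $2^j$ distinct subset sums, although its degree is less than $2^j$. Hence the minor on the first $j$ rows is nonzero, and $w(Z)\ne0$.
\end{proof}

\section{Candidate Colorings}\label{sec:candidate}

A \emph{region} is a nonempty set $U\subseteq V$ with $|U|=1$ or $d(U)\le2k$. In particular, $V$ is a region. Throughout this section we fix a region $U$ with $|U|\ge2$. A proper subset $W\subsetneq U$ is \emph{light} if
\[
e(W,U\setminus W)\le k\qquad\text{and}\qquad e(W,V\setminus U)\le k.
\]
The empty set is light, and every light set has $d(W)\le 2k$.

\subsection{Covering One Side of a Solution}

\begin{lemma}\label{lem:cover}
In $2^{4k}|G|^{O(1)}$ time one can find a family $\cW$ of $O(2^{4k})$ light sets such that, for every solution $(V_A,V_B)$, one of $U\cap V_A$ and $U\cap V_B$ is contained in a member of $\cW$.
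\end{lemma}

\begin{proof}
Let $R=U\cap(A\cup B\cup\partial U)$. Consider the at most $2^{2k+1}$ sets $S$ obtained by adding either $U\cap A$ or $U\cap B$ to a subset of $U\cap\partial U$. Whenever $S$ and $T=R\setminus S$ are both nonempty, apply Lemma~\ref{lem:important} to $G[U]$, $S$ and $T$. Let $\cW$ consist of $\emptyset$ and all listed sets that are light.

Take a solution. If $U$ lies within one side, then $\emptyset\in\cW$ suffices. Otherwise, since $d(U)\le 2k$, one of the two nonempty sets $U\cap V_A$ and $U\cap V_B$, say $X$, has $e(X,V\setminus U)\le k$. Every component of $G[X]$ or $G[U\setminus X]$ meets $R$, for otherwise it would be a component of $G-\delta(V_A)$ without a terminal, contrary to~\eqref{eq:minimal}. So Lemma~\ref{lem:important} was applied with $S=R\cap X$, and it listed a set $W\supseteq X$ with $W\cap R=S$ and $e(W,U\setminus W)\le k$. We have $W\ne U$ because $T\ne\emptyset$. Every edge leaving $U$ has an end in $R$, so $e(W,V\setminus U)=e(X,V\setminus U)\le k$. Hence $W$ is light and belongs to $\cW$.
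\end{proof}

\subsection{Partitioning a Region}

The \emph{ports} of a partition $\cP$ of $U$ are the vertices of $\Pi=\bigcup_{P\in\cP}\partial P$. Note that $\partial U\subseteq\Pi\subseteq U\cup\partial U$, and that a port lying in a part $P$ has a neighbor outside $P$.

\begin{lemma}\label{lem:partition}
Given a nonempty family $\cW$ of light sets, in $|\cW|\cdot|G|^{O(1)}$ time one can partition $U$ into at least two regions so that every member of $\cW$ contains at most $3k$ ports.
\end{lemma}

\begin{proof}
Start with the partition $\cP$ into single vertices. Suppose that some $W\in\cW$ contains more than $3k$ ports. For each part $P$ put
\[
f_P=e(P\cap W,V\setminus P),\qquad c_P=e(P\cap W,P\setminus W).
\]
Then $\sum_P f_P>3k$ and $\sum_P c_P\le e(W,U\setminus W)\le k$. Call $P$ \emph{good} if $f_P\ge c_P$, and \emph{bad} otherwise. Let $W'$ be the union of the sets $P\cap W$ over the good parts. Replace each good part $P$ by $P\setminus W$, add $W'$ as a new part, and drop empty sets. We have
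\[
d(P\setminus W)=d(P)-(f_P-c_P)\quad\text{for good }P,
\qquad
d(W')\le d(W)-\sum_{P\text{ bad}}(c_P-f_P).
\]
For the inequality, note that the $c_P$ edges of a bad part lie in $\delta(W)\setminus\delta(W')$, while every edge of $\delta(W')\setminus\delta(W)$ is among the $f_P$ edges of some bad part.

It follows that $d(P\setminus W)\le d(P)$ for good $P$ and that $d(W')\le2k$, so all new parts are regions. Each lies inside $W$ or inside an old part, so none equals $U$. The sum $\sum_{P\in\cP}d(P)$ changes by at most
\[
d(W)-\sum_P|f_P-c_P|\;\le\;2k-\sum_P f_P+\sum_P c_P\;<\;0.
\]
This sum is initially at most $2m$, so the process stops after at most $2m$ steps.
\end{proof}

\begin{lemma}\label{lem:candidates}
In $2^{9k}|G|^{O(1)}$ time one can find a partition $\cP$ of $U$ into at least two regions, and a set $\cC$ of $O(2^{9k})$ colorings of its ports that contains the restriction of every solution.
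\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:partition} to the family $\cW$ of Lemma~\ref{lem:cover}. Choose $W\in\cW$, one of the two colors, and a subset of the ports in $W$. Give that color to the subset and the other color to all remaining ports in $U$. Color the at most $2k$ ports outside $U$ arbitrarily. There are at most $|\cW|\cdot2\cdot2^{3k}\cdot2^{2k}$ outcomes, and by Lemma~\ref{lem:cover} they include the restriction of every solution.
\end{proof}

\section{Combining the Parts}\label{sec:combine}

Apply Lemma~\ref{lem:candidates} to $V$, and then recursively to every part with at least two vertices. This gives a tree of fewer than $2n$ regions whose leaves are the single vertices.

A \emph{partial solution} on a region $U$ is a coloring $x$ of $U\cup\partial U$ such that every $v\in U$ meets two conditions:
\begin{itemize}
\item $x(v)=A$ if $v\in A$, and $x(v)=B$ if $v\in B$;
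\item at most $\uu_{x(v)}(v)$ edges join $v$ to vertices of color $x(v)$.
\end{itemize}
Its \emph{value} is $w(Z)$, where $Z$ is the set of edges of $G[U]$ whose ends have different colors. By~\eqref{eq:minimal} and Lemma~\ref{lem:product}, the solutions are exactly the partial solutions on $V$ with nonzero value.

For each region $U$ of the tree and each coloring $\chi$ of $\partial U$, we define a subspace $L(U,\chi)$ of $\Lambda$. If $|U|=1$, it is $\F\cdot1$ when $\chi$ extends to a partial solution on $U$, and $\{0\}$ otherwise. If $|U|\ge2$, take the partition $\cP$ and the set $\cC$ found for $U$, and put
\begin{equation}\label{eq:rec}
L(U,\chi)=\sum_{\sigma\in\cC:\ \sigma|_{\partial U}=\chi}\ w(Z_\sigma)\prod_{P\in\cP}L(P,\sigma|_{\partial P}).
\end{equation}
Here $Z_\sigma$ is the set of edges between distinct parts whose ends have different colors under $\sigma$. A product of subspaces means the span of the products of their elements.

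\begin{lemma}\label{lem:correct}
For every region $U$ of the tree, the following hold.\\
{\rm (i)} $L(U,\chi)$ is spanned by the values of some partial solutions on $U$ that extend $\chi$.\\
{\rm (ii)} If $x$ is the restriction of a solution to $U\cup\partial U$, then its value lies in $L(U,x|_{\partial U})$.
\end{lemma}

\begin{proof}
Both claims are clear if $|U|=1$. Let $|U|\ge2$ and use induction.

Take $\sigma\in\cC$ and, for each part $P$, a partial solution $x_P$ on $P$ that extends $\sigma|_{\partial P}$. The only ports in the domain of $x_P$ are those in $\partial P$, and a vertex that is not a port lies in the domain of at most one $x_P$. Hence $\sigma$ and the $x_P$ have a common extension $x$ to $U\cup\partial U$. It is a partial solution on $U$, because the conditions at $v\in P$ involve only $P\cup\partial P$. Each edge of $G[U]$ lies inside one part or joins two parts, so the value of $x$ is $w(Z_\sigma)$ times the product of the values of the $x_P$. With~\eqref{eq:rec}, this proves~(i).

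The restriction of a solution arises in this way from its restrictions to the ports and to the sets $P\cup\partial P$. The first of these lies in $\cC$ by Lemma~\ref{lem:candidates}. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\partial V=\emptyset$. By Lemma~\ref{lem:correct}, a solution exists if and only if $L(V,\emptyset)\ne\{0\}$.

We evaluate~\eqref{eq:rec} from the leaves upwards and store each subspace by a basis of at most $2^k$ vectors. The subspaces of a leaf are computed on demand in polynomial time. Every other region has at most $2^{4k}$ colorings $\chi$, and each $\sigma\in\cC$ contributes to exactly one of them. So the whole computation takes $O(2^{9k}n^2)$ sums and products of two subspaces.

To multiply two subspaces, form the at most $4^k$ products of their basis vectors, and reduce each against the basis found so far by Gaussian elimination. One multiplication in $\Lambda$ and one reduction each take $4^k|G|^{O(1)}$ time. Thus a product of subspaces takes $2^{4k}|G|^{O(1)}$ time, and a sum takes no more. The total time is $2^{13k}|G|^{O(1)}$.
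\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The degree bounds were used only at the leaves of the tree. The same proof therefore handles any polynomial-time condition on the colors of a vertex and its neighbors, including lower bounds on degrees. By the reduction in Section~\ref{sec:intro}, it also solves \textsc{Two-Sets Cut-Uncut} in $2^{13k}|G|^{O(1)}$ time. We have not tried to optimize the constant $13$.

Minimality is essential to Lemma~\ref{lem:cover}. The proof as it stands does not cover \textsc{bounded-degree bipartition}, the variant without minimality that is mentioned at the end of~\cite{XN}.

\end{document}
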